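# Testing XOS Functions Requires Superpolynomially Many Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

In *XOS testing*, we have oracle access to a function on the subsets of $[m]$. We must decide whether it is a maximum of nonnegative additive functions, or has to be changed on an $\epsilon$ fraction of the sets to become one. Bhaskar and Kumar gave a tester that makes $2^{m/2+o(m)}$ queries for constant $\epsilon$. To our knowledge, no superlinear lower bound was known. We show that there is no efficient tester, even with adaptivity and two-sided error.

- For the constant distance $\epsilon=10^{-5}$, every tester makes $2^{\Omega(m^{1/10})}$ queries. This holds even for functions with integer values bounded by a polynomial in $m$.
- For distance $\epsilon=\Theta(1/m)$, every tester makes $2^{\Omega(\sqrt m)}$ queries.

The main step is an amplification lemma. It turns an inverse-polynomial violation of fractional subadditivity into constant Hamming distance, while keeping the positive instances XOS on the whole cube.

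## 1 Introduction

A set function is *XOS* if it is the pointwise maximum of finitely many additive functions with nonnegative weights. These are exactly the fractionally subadditive functions [7]. They lie between the normalized monotone submodular functions and the subadditive functions, and are a standard model for bidders in combinatorial auctions [8]. We ask whether a small number of value queries can tell that a function is close to being XOS.

Three lines of work bear on this question. The first is *partial function extension*. Bhaskar and Kumar [2] showed that a partial function has an XOS extension iff its defined points violate no fractional cover inequality, and that this can be checked in polynomial time. From this they derived a tester with $2^{m/2+O(\sqrt{m\log(1/\epsilon)})}$ queries. The only lower bound we know of is $\Omega(m)$. It is inherited from monotonicity testing [4], since a normalized function with values in $[m,m+1]$ on nonempty sets is XOS iff it is monotone.

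The second is *testing in $\ell_p$ distance*. Here Blais and Bommireddi [3] showed that XOS functions with range $[0,1]$ can be tested with a number of queries independent of $m$.

The third is *testing submodularity*. Seshadhri and Vondrák [10] asked whether this is possible with polynomially many queries, and Palit and Yoshida [9] recently proved a lower bound of $2^{\Omega(\sqrt m)}$. Their proof uses the fact that repairing one violation of submodularity can force exponentially many other changes. This mechanism is not available for XOS functions. By the characterization in [2], it is enough to redefine the sets at which a fractional cover inequality fails. A function far from XOS therefore has a violation at a constant fraction of its sets, and a lower bound must hide all of them.

Formally, $f:2^{[m]}\to\mathbb R_{\ge0}$ is *$\epsilon$-far* from XOS if it differs from every XOS function on at least $\epsilon2^m$ sets. An *$\epsilon$-tester* is a randomized algorithm with oracle access to $f$. It accepts XOS functions and rejects $\epsilon$-far functions, each with probability at least $2/3$. Its queries may be adaptive.

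We write $X+i$ and $X-i$ for adding and removing an element, and $w(S)=\sum_{i\in S}w_i$. A *clause* of $f$ for $T$ is a nonnegative vector $w$ supported on $T$, with $w(T)=f(T)$ and $w(S)\le f(S)$ for all $S$. A function is XOS iff every set has a clause. Every clause for $T$ satisfies
$$w(T\setminus S)\ge f(T)-f(S)\qquad\text{for all }S\subseteq T. \tag{1}$$
Proofs omitted from the main text appear in the appendices.

**Our Contribution.** We prove two lower bounds.

**Result 1.** *Every $10^{-5}$-tester for XOS functions makes $2^{\Omega(m^{1/10})}$ queries, even if the function takes integer values bounded by $O(m^3)$.*

Thus XOS functions are not testable with $\mathrm{poly}(m)$ queries. This is so although their extension problem is easy and they are testable in $\ell_p$ distance with constantly many queries. For smaller distances we obtain a larger exponent.

**Result 2.** *For $\epsilon\le 1/(1280m)$, every $\epsilon$-tester for XOS functions makes $2^{\Omega(\sqrt m)}$ queries.*

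Both results rest on one observation. By (1), the values just below $T$ bound the weights of any clause for $T$. We use this to make $T$ point to a subcube of dimension about $\sqrt m$, on which $f$ must be large. In a negative instance a single hidden point of that subcube is too small. Each such violation involves about $m$ sets, and these sets are shared between violations, so this argument gives only distance of order $1/m$.

To reach constant distance we add up many small instances. The sum must be exactly XOS in the positive case, including at the atypical sets that an adaptive tester can reach. It must also have almost no slack at typical sets. We achieve both with a correction term that nearly vanishes in the middle layers but changes the slope there.

Random terms of width about $\sqrt m$ were introduced by Talagrand [11], and were used for adaptive lower bounds by Belovs and Blais [1] and by Chen, Waingarten and Xie [5]. Special coordinates that separate copies of the cube appear in [10]. Palit and Yoshida [9] also absorb random perturbations with quadratic terms, and hide the answer in a correlation between two distant points. Our distance argument uses an inequality of Feige [6].

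## 2 Hidden Patterns

We start with two routine facts.

**Lemma 1.** *Let $f(\emptyset)=0$.*

1. *Suppose $f$ is monotone, and for each nonempty $T$ some $w\in\mathbb R^T$ has $w(T)=f(T)$ and $w(S)\le f(S)$ for all nonempty $S\subseteq T$. Then $f$ is XOS.*
2. *Adding elements on which $f$ does not depend preserves being XOS, and preserves being $\epsilon$-far from XOS.*

Let $k$ be a large even integer, and let $n\ge100k^2$, $\alpha=1/64$ and $N=\alpha8^k$. Asymptotic notation refers to $k\to\infty$.

**Pattern Systems.** A *pattern system* consists of $N$ independent *terms*. Term $j$ has a uniformly random triple of disjoint $k$-subsets $A_j,R_j,O_j$ of $[n]$, with union $K_j$. A set $X\subseteq[n]$ matches the *upper pattern* of $j$ if $X\cap K_j=A_j\cup R_j$, and the *lower pattern* of $j$ if $X\cap K_j=A_j$.

The upper pattern carries a uniformly random bit $u_j$, and the lower pattern carries a bit $z_j$. In a **YES** system $z_j=1-u_j$. In a **NO** system $z_j=u_j$. We define:

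- $\mathcal U$, the family of sets that match an upper pattern whose bit is 1;
- $\mathcal Z$, the family of sets that match a lower pattern whose bit is 1;
- $Q_j(T)=\{X\subseteq[n]: X\triangle T\subseteq K_j\}$, the subcube through $T$ in the directions $K_j$.

A set $T$ is *active*, with term $j$, if

- $|T|$ is even and at least $n/3$,
- $T$ matches the upper pattern of $j$, and $u_j=1$, and
- no set in $Q_j(T)$ matches a pattern of any other term.

The term of an active set is unique. An active set $T$ with term $j$ has the following properties.

- **(P1)** For $i\in T$, we have $T-i\in\mathcal U$ iff $i\notin K_j$.
- **(P2)** In a YES system, $Q_j(T)\cap\mathcal Z=\emptyset$.
- **(P3)** In a NO system, $T\setminus R_j\in\mathcal Z$. This set matches no pattern of another term, so it determines $T$ among the active sets.

We will need a bound on overlaps. Let $I,I'$ be independent uniform $a$-subsets of a $c$-element set, and let $x\ge1$. Then
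$$\mathbb E\,x^{|I\cap I'|}=\mathbb E\sum_{V\subseteq I}(x-1)^{|V|}\,\mathbf 1[V\subseteq I']\le\bigl(1+(x-1)a/c\bigr)^a. \tag{2}$$
In particular, for $j\ne j'$ the overlap $d=|K_j\cap K_{j'}|$ satisfies $\mathbb E\,4^d\le e^{27k^2/n}\le2$.

Now fix the terms and let $T$ be uniform. It matches the upper pattern of $j$ with probability $8^{-k}$. A given pattern of $j'$ is matched in $Q_j(T)$ iff $T$ agrees with it on $K_{j'}\setminus K_j$. Hence
$$\Pr\bigl[\text{a given pattern of $j'$ is matched in }Q_j(T)\ \big|\ T\text{ matches upper pattern }j\bigr]=2^d8^{-k}. \tag{3}$$

**Lemma 2.** *Over a random system of either kind and a uniform $T\subseteq[n]$, the set $T$ is active with probability at least $\alpha/5$.*

*Proof.* Condition on $T$ matching the upper pattern of $j$. By (3), the expected number of patterns of other terms matched in $Q_j(T)$ is at most $2N\cdot2\cdot8^{-k}=1/16$. The size of $T$ is even with probability $1/2$, and at least $n/3$ with probability $1-o(1)$. The bit $u_j$ is independent of all this. So $T$ is active with term $j$ with conditional probability at least $\frac12\left(\frac12-\frac1{16}-o(1)\right)\ge\frac15$. Summing over $j$ proves the lemma. ∎

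**Indistinguishability.** A *pattern query* at $X\subseteq[n]$ reports whether $X\in\mathcal U$, whether $X\in\mathcal Z$, and whether $X$ is active.

**Lemma 3.** *If an algorithm makes $q\le2^{k/3}$ pattern queries, its acceptance probabilities on YES and NO systems differ by $o(1)$.*

*Proof.* The probability that some two of the sets $K_j$ share more than $k/2$ elements is at most $N^2\,2^{3k}(3k/n)^{k/2}=o(1)$. Fix sets $K_j$ with all overlaps at most $k/2$, reveal them to the algorithm, and fix its coins.

We give the algorithm two stronger operations, called *probes*. The probe $X$ lists every pattern matched by $X$. The probe $(X,j)$ lists every pattern of a term $j'\ne j$ that is matched in $Q_j(X)$. A listed pattern is revealed in full, together with its term and its bit. Two probes suffice to answer a pattern query. For each term $j'$, a probe tests at most $2^{k/2}$ subsets of $K_{j'}$ for being a pattern of $j'$, and these subsets are determined by the probe.

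A *collision* occurs if both patterns of some term are listed. Without a collision, the revealed bits are independent and uniform in both kinds of system. Every collision-free transcript therefore has the same probability in both, and it remains to bound the probability of a collision.

Fix $j$, all the bits, and all the other terms. Let $\mathcal L$ be the list of subsets of $K_j$ that are tested if no pattern of $j$ is ever listed. For $V\in\mathcal L$, let $\mathcal L_V$ be the list tested if $V$ is the only pattern of $j$ ever listed. (The size of $V$ determines whether it is upper or lower.) Each list has at most $2q\,2^{k/2}$ members. A collision at $j$ requires that one pattern is some $V\in\mathcal L$ and the other is in $\mathcal L_V$. This allows at most $4q^22^k$ triples $(A_j,R_j,O_j)$, out of $(3k)!/(k!)^3\ge27^k/(3k+1)^2$ equally likely ones. Summing over $j$, a collision has probability at most
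$$4q^2(3k+1)^2(16/27)^k=o(1). \qquad ∎$$

**Corollary 1.** *Suppose each system determines a function $f$, each value of which can be computed with $c$ pattern queries. Suppose $f$ is XOS for every YES system, and is $\epsilon$-far from XOS with probability at least a constant $p>0$ for a NO system. Then every $\epsilon$-tester makes $\Omega(2^{k/3}/c)$ queries.*

*Proof.* Taking the majority of a constant number of runs reduces the tester's error to $p/4$. Its acceptance probabilities on the two kinds of system then differ by at least $p/2$. Now apply Lemma 3. ∎

## 3 Testing at Small Distance

This section proves Result 2. Section 4 does not depend on it, but the construction here shows the basic violation in its simplest form.

**Theorem 1.** *For $\epsilon\le1/(1280m)$, every $\epsilon$-tester for XOS functions on $2^{[m]}$ makes $2^{\Omega(\sqrt m)}$ queries.*

Let $n=m-1$, and let $k$ be the largest even integer with $100k^2\le n$. The ground set is $[n]$ together with a special element $b$. Put $M=n/16$, and $\gamma(t)=M/(t-2k)$ for $n/3\le t\le n+1$. For large $n$ we have $1/16\le\gamma(t)\le1/4$.

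Let $f(\emptyset)=0$. For nonempty $S\subseteq[n]$ and arbitrary $X\subseteq[n]$, let
$$f(S)=M+|S|-\tfrac1{16}\mathbf 1_{\mathcal Z}(S),\qquad f(X+b)=2n+\tfrac34|X|+\eta(X),$$
where
$$\eta(X)=\begin{cases}1/4&\text{if $X$ is active},\\-\gamma(|X|+1)&\text{if $X\in\mathcal U$, $|X|$ is odd and $|X|+1\ge n/3$},\\0&\text{otherwise.}\end{cases}$$
Since $|\eta|\le1/4$, the function $f$ is monotone. If $T$ is active with term $j$, then (P1) gives, for $i\in T$,
$$f(T+b)-f(T+b-i)=1+\gamma(|T|)\,\mathbf 1[i\notin K_j]. \tag{4}$$
Note also that $\gamma(|T|)\,|T\setminus K_j|=M$.

**Lemma 4.** *For a YES system, $f$ is XOS.*

*Proof.* We use Lemma 1, and consider three kinds of set.

For nonempty $T\subseteq[n]$, give each element of $T$ weight $f(T)/|T|$. For nonempty $S\subsetneq T$ we get $w(S)\le|S|+M-M/n\le f(S)$.

For $X+b$ with $X$ not active, give weight 1 to each element of $X$ and the remainder of $f(X+b)$ to $b$. Removing $r\ge1$ elements of $X$ lowers $f$ by at most $\frac34r+\frac14\le r$. This handles the subsets containing $b$. For $S\subseteq X$ we have $w(S)=|S|\le f(S)$.

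For $T+b$ with $T$ active with term $j$, give each $i\in T$ the weight in (4), and give the remainder to $b$. Removing one element of $T$ lowers $f$ by exactly its weight. Removing $r\ge2$ elements of $T$ lowers $f$ by at most $\frac34r+\frac12\le r$. Finally, let $S\subseteq T$ be nonempty. If $S$ misses an element of $T\setminus K_j$, then $w(S)\le|S|+M-\frac1{16}\le f(S)$. Otherwise $S\in Q_j(T)$, so $S\notin\mathcal Z$ by (P2), and $w(S)=|S|+M=f(S)$. ∎

*Proof of Theorem 1.* Consider a NO system. To an active set $T$ with term $j$, associate the *witness* consisting of $T+b$, the sets $T+b-i$ for $i\in T$, and $S=T\setminus R_j$.

No XOS function agrees with $f$ on an entire witness. If one did, then by (1) and (4) its clause $w$ for $T+b$ would have $w(S)\ge|S|+M$. But $f(S)=|S|+M-\frac1{16}$ by (P3).

By (P3) and parity, each set lies in at most $n$ witnesses. By Lemma 2, with probability at least $\alpha/10$ there are at least $\alpha2^n/10$ active sets. In that case the distance of $f$ from XOS is at least
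$$\frac{\alpha2^n}{10n\,2^{n+1}}=\frac1{1280n}.$$
Each value of $f$ takes one pattern query, so Lemma 4 and Corollary 1 complete the proof. ∎

## 4 Testing at Constant Distance

Our main theorem is the following.

**Theorem 2.** *Every $10^{-5}$-tester for XOS functions on $2^{[m]}$ makes $2^{\Omega(m^{1/10})}$ queries. This holds even for functions with integer values bounded by $O(m^3)$.*

By (1), every partition of $T$ gives a lower bound on the total weight of a clause for $T$. We build a small function for which the best such bound is larger, on average, in a NO system than in a YES system. We then add up many copies of it, and allow clauses just enough total weight for the YES case.

**Blocks.** Let $n=100k^2$ and $\Omega=[n]+b$. Give the elements *sizes* $\omega_i=1$ for $i\in[n]$ and $\omega_b=k$. Let $B=C_0n$, where $C_0$ is a constant positive integer.

A *block* is a pair of integer-valued functions $\psi,\lambda$ on $2^\Omega$ such that

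- $\lambda(\emptyset)=0$ and $|\psi(\emptyset)|\le B$, and
- adding an element $i$ changes each of $\psi$ and $\lambda-\psi$ by at most $B\omega_i$.

We think of $\lambda(Y)$ as the total weight allowed at $Y$. For $P\subseteq Y$, write $\Delta_Y(P)=\psi(Y)-\psi(Y\setminus P)$.

The block is *feasible* if for every $Y$ there is $v\in\mathbb R^Y$ with $v(Y)=\lambda(Y)$ and $v(P)\ge\Delta_Y(P)$ for all $P\subseteq Y$.

A *removal rule* assigns to each $Y\subseteq\Omega$ a random subset $P\subseteq Y$. For uniform $Y$, let $\rho$ be the density of $Y\setminus P$ with respect to the uniform distribution on $2^\Omega$. The *congestion* of the rule is $\mathbb E\rho^2$, where the expectation is over a uniform set. The *demand* of the rule at $Y$ is
$$\Pi(Y)=\mathbb E_P\Bigl[\Delta_Y(P)+\sum_{i\in Y\setminus P}\Delta_Y(i)\Bigr].$$
The block is *$\kappa$-deficient* if some removal rule has congestion at most $\kappa$, always has $\omega(P)\le2k$ and $b\notin Y\setminus P$, and satisfies
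$$\mathbb E_Y\bigl[\Pi(Y)-\lambda(Y)\bigr]\ge2^{-11}\qquad\text{for uniform }Y.$$

The proof of Theorem 2 has two parts.

**Lemma 5.** *There are constants $C_0$ and $\kappa\ge2$ for which every pattern system determines a block with the following properties. The values $\psi(Y)$ and $\lambda(Y)$ can be computed with $n+1$ pattern queries. The block is feasible for every YES system. It is $\kappa$-deficient with probability at least $2^{-12}$ for a NO system.*

**Lemma 6 (Amplification).** *Given $C_0$ and $\kappa\ge2$, there is a constant integer $C_1$ for which the following holds. Let $h=C_1n^4$ and $m=h(n+1)$, and write subsets of $h$ disjoint copies of $\Omega$ as $S=(S_1,\dots,S_h)$. Every block determines a function $f$ on these sets, with $f(\emptyset)=0$ and integer values bounded by $O(m^3)$, such that:*

1. *$f(S)$ can be computed from $S$ and the values $\psi(S_a),\lambda(S_a)$, $a\in[h]$;*
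2. *if the block is feasible, then $f$ is XOS;*
3. *if the block is $\kappa$-deficient, then $f$ is $10^{-5}$-far from XOS.*

*Proof of Theorem 2 (assuming Lemmas 5 and 6).* Given $m$, take the largest even $k$ with $C_1n^4(n+1)\le m$. Then $k=\Theta(m^{1/10})$. Apply Lemma 6 to the block of Lemma 5, and pad to $m$ elements using Lemma 1. Each value of the resulting function takes at most $m$ pattern queries. Corollary 1 gives the bound $\Omega(2^{k/3}/m)$. ∎

**Constructing the Block.** Let $\mathcal Z^+$ consist of $\mathcal Z$ and all subsets of $[n]$ of odd size. For $X\subseteq[n]$, define
$$\psi(X+b)=|X|(|X|-1)-\mathbf 1_{\mathcal U}(X),\qquad \psi(X)=(|X|+k-1)(|X|+k-2)-\mathbf 1_{\mathcal Z^+}(X).$$
The quadratic terms make it best to remove elements of $[n]$ one at a time. The shift by $k-1$ makes it best to remove $b$ together with $k-1$ or $k$ other elements.

For $T\subseteq[n]$ and $i\in T$, let $e_i=\mathbf 1_{\mathcal U}(T-i)-\mathbf 1_{\mathcal U}(T)$. Let $J=\{i\in T:e_i=-1\}$, and put
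$$g(T)=\min(k,|J|)+1-\mathbf 1[T\text{ is active}].$$
For $Y\subseteq\Omega$ define $v^Y\in\mathbb R^Y$ as follows. Set $v^Y_i=\Delta_Y(i)$ for $i\in Y\cap[n]$. If $Y=T+b$, also set
$$v^Y_b=g(T)-\mathbf 1_{\mathcal U}(T)-2(k-1)(|T|-1).$$
Finally, let $\lambda(Y)=v^Y(Y)$. Pattern queries at $Y\cap[n]$ and at its lower neighbours determine $\psi(Y)$ and $\lambda(Y)$.

We have
$$\lambda(X)=2|X|(|X|+k-2)+O(n),\qquad \lambda(X+b)=2(|X|-k+1)(|X|-1)+O(n).$$
So $\psi$ and $\lambda$ change by $O(n)$ when an element of $[n]$ is added, and by $O(kn)$ when $b$ is added. Hence $(\psi,\lambda)$ is a block for a suitable $C_0$.

Let $Y=T+b$ and $R\subseteq T$, and write $t=|T|$ and $x=|R|-k+1$. Then $v^Y_i=2(t-1)+e_i$ for $i\in T$, and
$$(t-x)(t-x-1)=t(t-1)-2x(t-1)+x(x-1).$$
Substituting these gives
$$\Delta_Y(R+b)-v^Y(R+b)=G_T(R)-g(T), \tag{5}$$
where
$$G_T(R)=\mathbf 1_{\mathcal Z^+}(T\setminus R)-e(R)-(|R|-k+1)(|R|-k).$$

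We bound $G_T$ using $-e(R)\le|R\cap J|$. If $|R|=k+r$ with $r\ge1$, then
$$G_T(R)\le1+\min(k,|J|)+r-r(r+1)\le\min(k,|J|). \tag{6}$$
If $|R|\le k$, then
$$G_T(R)\le\mathbf 1_{\mathcal Z^+}(T\setminus R)+|R\cap J|\le1+\min(k,|J|). \tag{7}$$

*Proof of Lemma 5.* **YES systems.** We show that $v^Y(P)\ge\Delta_Y(P)$ for all $P\subseteq Y$.

First suppose $b\notin P$, and let $r=|P|$. Equality holds for $r\le1$. For $r\ge2$, the quadratic part of $\psi$ contributes exactly $r(r-1)$ to $v^Y(P)-\Delta_Y(P)$, and the indicator contributes at least $-r$. The sum is nonnegative.

Now suppose $Y=T+b$ and $P=R+b$. By (5) we need $G_T(R)\le g(T)$. If $T$ is not active, this follows from (6) and (7). If $T$ is active with term $j$, then $J=T\cap K_j$ by (P1), and $g(T)=k$. By (6) and (7), a failure requires $|R|=k$, $R\subseteq K_j$ and $T\setminus R\in\mathcal Z^+$. But then $T\setminus R$ has even size and lies in $Q_j(T)$, which contradicts (P2).

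**NO systems.** We define the removal rule. If $b\notin Y$, let $P=\emptyset$. If $Y=T+b$, let $P=R+b$, where $R$ is chosen as follows.

- (a) If $|T|<n/3$, then $R=\emptyset$.
- (b) Otherwise, if $T\in\mathcal U$, then $R=R_j$. Here $j$ is the first term with $u_j=1$ whose upper pattern $T$ matches.
- (c) Otherwise, $R$ is a uniform subset of $T$ of size $k-1$ or $k$, whichever makes $|T\setminus R|$ odd.

Then $\Pi(Y)=\lambda(Y)$ if $b\notin Y$. By (5), $\Pi(T+b)-\lambda(T+b)=\mathbb E_R\,G_T(R)-g(T)$, and this is at most 1 by (6) and (7). We bound its expectation over the system and a uniform $T$, one case at a time.

Case (a) has probability $e^{-\Omega(n)}$, and there $|G_T(\emptyset)-g(T)|=O(k^2)$. It contributes $o(1)$.

In case (b) we have $z_j=u_j=1$, so $T\setminus R_j\in\mathcal Z$. Also $e_i\le0$ for all $i$. Hence
$$G_T(R_j)-g(T)=\mathbf 1[T\text{ is active}]-\mathrm{loss},\qquad\text{where }\ \mathrm{loss}=\min(k,|J|)-|R_j\cap J|.$$
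We claim that
$$\mathrm{loss}\le\sum_{j'\ne j}|K_j\cap K_{j'}|\cdot\mathbf 1\bigl[\text{upper pattern $j'$ is matched in }Q_j(T)\bigr].$$
Suppose first that $T$ matches a second upper pattern $j'$ with $u_{j'}=1$. Then $J\subseteq K_j\cap K_{j'}$, and the claim follows from $\mathrm{loss}\le|J|$. Otherwise we use $\mathrm{loss}\le|R_j\setminus J|$. For each $i\in R_j\setminus J$, the set $T-i\in Q_j(T)$ matches an upper pattern $j'\ne j$ that $T$ does not match, so $i\in K_j\cap K_{j'}$. This proves the claim.

By (3), the expected loss is at most $N^28^{-2k}\,\mathbb E[d\,2^d]\le\alpha^2\,\mathbb E\,4^d\le2\alpha^2$. By Lemma 2, case (b) therefore contributes at least $\alpha/5-2\alpha^2$.

In case (c) we have $J=\emptyset$, $g(T)=1$ and $G_T(R)=1-e(R)$, with every $e_i\in\{0,1\}$. Moreover $\mathbb E_R\,e(R)\le(3k/n)\,e(T)$. If $e_i=1$, then $T\cap K_j=(A_j\cup R_j)+i$ for some $j$ with $i\in O_j$. The expected number of such pairs $(j,i)$ is $Nk8^{-k}=\alpha k$. So case (c) contributes at least $-3\alpha k^2/n=-3\alpha/100$.

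The three contributions total at least $\alpha/8$. Since $b\in Y$ with probability $1/2$, the random variable $\mathbb E_Y[\Pi-\lambda]$ has mean at least $\alpha/16=2^{-10}$ over the system. It is at most 1, so it is at least $2^{-11}$ with probability at least $2^{-11}$.

We show in Appendix B that the expected congestion of the rule is bounded by an absolute constant. By Markov's inequality, for a suitable constant $\kappa$ the congestion exceeds $\kappa$ with probability at most $2^{-12}$. The lemma follows. ∎

**Adding Up the Blocks.** We now construct the function of Lemma 6. Let $\tau=h(n+k)/2$ be the average size of a set. It is an integer, and $\tau\ge m/2$. Define
$$F(S)=\sum_a\psi(S_a),\qquad D(S)=\sum_a\bigl(\lambda(S_a)-\psi(S_a)\bigr),\qquad \sigma(x)=(x-\tau)\,|x-\tau|.$$
Both $F$ and $D$ change by at most $B\omega_i$ when $i$ is added, and $|D(S)|\le hB+2\tau B\le3B\tau$.

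Throughout, $s=\omega(S)$ and $t=\omega(T)$. Let $f(\emptyset)=0$, and for nonempty $S$ let
$$f(S)=F(S)-\frac{s-\tau}{\tau}\,D(S)+12Bs-\frac{3B}{\tau}\,\sigma(s). \tag{8}$$
The function $\tau f$ has integer values bounded by $O(m^3)$, and it is the function promised in the lemma. Scaling affects nothing, so we work with $f$.

The second term of (8) is the correction. Near the middle layer it is small compared with $D$, but it lowers the slope of $f$ by $D/\tau$. This frees exactly the weight that the blocks ask for, whatever the value of $D$. The last term pays for the errors this causes, and it is negligible near the middle layer.

When $i$ is added, the first, second and last terms of (8) change by at most $B\omega_i$, $4B\omega_i$ and $6B\omega_i$ respectively. At the empty set the right side of (8) equals $3B\tau>0$. Hence $f$ is monotone and nonnegative.

For nonempty $T$, put
$$\beta(T)=12B-\frac{3B\,\sigma(t)}{\tau t}-\frac{D(T)}{\tau}.$$
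Substitution into (8) gives two identities. The first is
$$f(T)=\sum_a\lambda(T_a)+\beta(T)\,t. \tag{9}$$
The second is that, for nonempty $S\subseteq T$,
$$f(T)-f(S)=F(T)-F(S)+\beta(T)(t-s)-\mathrm{rem}(T,S), \tag{10}$$
where
$$\mathrm{rem}(T,S)=\frac{3B}{\tau}\Bigl(\frac st\,\sigma(t)-\sigma(s)\Bigr)+\frac{s-\tau}{\tau}\bigl(D(T)-D(S)\bigr).$$

**Lemma 7.** *For nonempty $S\subseteq T$ we have $\mathrm{rem}(T,S)\ge0$. If $|t-\tau|\le y$ and $t-s\le y$ for some $y\le\tau/2$, then $\mathrm{rem}(T,S)\le17By(t-s)/\tau$.*

The distance argument has to deal with an arbitrary clause, whose weights may be very uneven. For this we use the following inequality.

**Theorem 3 (Feige [6]).** *Let $X_1,\dots,X_L$ be independent nonnegative random variables, each with mean at most 1. Then*
$$\Pr\Bigl[\sum_lX_l<\sum_l\mathbb EX_l+1\Bigr]\ge\frac1{13}.$$

*Proof of Lemma 6.* Part 1 is clear from (8).

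**Feasible blocks.** Given a nonempty $T$, concatenate the vectors that feasibility provides for $T_1,\dots,T_h$ into a vector $v$. Let $w_i=v_i+\beta(T)\omega_i$ for $i\in T$. Then $w(T)=f(T)$ by (9). For nonempty $S\subseteq T$, (10) and Lemma 7 give
$$w(T\setminus S)\ge F(T)-F(S)+\beta(T)(t-s)\ge f(T)-f(S).$$
So $w(S)\le f(S)$, and $f$ is XOS by Lemma 1.

**Deficient blocks.** Let $\epsilon=10^{-5}$. Suppose that an XOS function $f'$ differs from $f$ on a family $\mathcal B$ of density less than $\epsilon$.

We use two removal rules. Rule 1 is the rule that shows the block to be deficient. Rule 2 draws $P$ from Rule 1 and a uniform $i\in[n]$. It returns $\{i\}$ if $i\in Y\setminus P$, and $\emptyset$ otherwise. The density $\rho$ of Rule 2 is at most $1+n\cdot\frac1n=2$, so both rules have congestion at most $\kappa$. They return sets of size at most $\ell_1=2k$ and $\ell_2=1$ respectively.

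Write $\mathbb E_1,\mathbb E_2$ for expectations over the set $P$ returned at $Y$ by the two rules. Rule 1 never leaves $b$ behind. Hence, for every vector $v$,
$$\mathbb E_1v(P)+n\,\mathbb E_2v(P)=v(Y),\qquad \mathbb E_1\Delta_Y(P)+n\,\mathbb E_2\Delta_Y(P)=\Pi(Y). \tag{11}$$

*Step 1: many simultaneous removals rarely land in $\mathcal B$.* Let $L=\lfloor\sqrt{h/(100\kappa)}\rfloor$. For either rule and a given $T$, consider the following experiment. Pick $a_1,\dots,a_L\in[h]$ independently and uniformly. Draw $P_l\subseteq T_{a_l}$ independently from the rule, and let $S=T\setminus\bigcup_lP_l$. The indices are distinct except with probability at most $L^2/h\le1/100$.

Let $T$ be uniform, and condition on the indices being distinct. Then $S$ has density $\rho^*(S)=\mathbb E_I\prod_{a\in I}\rho(S_a)$, where $I$ is a uniform $L$-subset of $[h]$. Since $\mathbb E\rho=1$, inequality (2) gives
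$$\mathbb E(\rho^*)^2\le\mathbb E_{I,I'}\,\kappa^{|I\cap I'|}\le e^{\kappa L^2/h}\le2.$$
By Cauchy–Schwarz, $\Pr[S\in\mathcal B]\le\sqrt{2\epsilon}$.

*Step 2: choosing $T$.* Put $y=10\sqrt m$. We claim that some $T$ satisfies all of the following.

- (i) $T\notin\mathcal B$.
- (ii) $|t-\tau|\le y$.
- (iii) $\frac1h\sum_a\bigl(\Pi(T_a)-\lambda(T_a)\bigr)\ge2^{-12}$.
- (iv) For both rules, given $T$ and distinct indices, $\Pr[S\in\mathcal B]\le1/100$.

For uniform $T$, condition (i) fails with probability less than $\epsilon$. The variance of $t$ is $h(n+k^2)/4\le m$, so (ii) fails with probability at most $1/100$. The summands in (iii) are independent, have mean at least $2^{-11}$, and are $O(Bn)=O(n^2)$ in absolute value. As $h=C_1n^4$, Chebyshev's inequality shows that (iii) fails with probability at most $1/100$ if $C_1$ is large. By Step 1 and Markov's inequality, (iv) fails with probability at most $200\sqrt{2\epsilon}<0.9$. These probabilities sum to less than 1. Fix such a $T$.

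*Step 3: the clause for $T$.* Let $w$ be a clause of $f'$ for $T$, and put $v_i=w_i-\beta(T)\omega_i$ for $i\in T$. By (i) and (9),
$$v(T)=\sum_a\lambda(T_a). \tag{12}$$
By (ii), $\beta(T)\le16B$ for large $m$. Since $w\ge0$, it follows that $v_i\ge-16B\omega_i$.

Fix one of the two rules, with size bound $\ell$, and let $A=17B\ell$. In the experiment, the variables
$$Z_l=v(P_l)-\Delta_{T_{a_l}}(P_l)$$
are independent and identically distributed, and $Z_l\ge-A$. Let $\zeta$ be their mean.

By (iv), with probability at least $0.98$ the indices are distinct and $S\notin\mathcal B$. In this event $t-s\le L\ell\le y$, and $S$ is nonempty. We apply (1) to $f'$, and then use (10) and Lemma 7:
$$\sum_lZ_l=v(T\setminus S)-\bigl(F(T)-F(S)\bigr)\ge-\mathrm{rem}(T,S)\ge-\frac{17ByL\ell}{\tau}\ge-A.$$
The last step holds because $yL/\tau\le2\sqrt{h/m}\le1$.

If $\zeta\le0$, Theorem 3 applies to the variables $(Z_l+A)/A$. It shows that $\sum_lZ_l<L\zeta+A$ with probability at least $1/13$. Since $0.98+1/13>1$, both events occur together for some outcome. Thus, whatever the sign of $\zeta$,
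$$\zeta>-2A/L=-34B\ell/L.$$

Let $\zeta_1,\zeta_2$ be the means for the two rules. By (iii), (11) and (12),
$$2^{-12}\le\frac1h\sum_a\bigl(\Pi(T_a)-\lambda(T_a)\bigr)=-(\zeta_1+n\zeta_2)<\frac{34B(2k+n)}{L}=O\Bigl(C_0\sqrt{\kappa/C_1}\Bigr).$$
This is a contradiction when $C_1$ is a large enough constant. ∎

**Conclusion.** XOS functions cannot be tested in Hamming distance with polynomially many queries, even at constant distance and with a polynomially bounded range. We have not determined the exact query complexity. The best upper bound we know is still the $2^{m/2+o(m)}$ of [2], and we do not expect the exponent $1/10$ to be optimal. The question we would most like to see answered is whether an adaptive tester with $2^{\tilde O(\sqrt m)}$ queries exists. By Theorem 1, such a tester would be nearly optimal for $\epsilon\le1/(1280m)$.

## A Hidden Patterns

### Proof of Lemma 1

For the first part, extend $w$ by zero outside $T$. For $i\in T$ we have $w_i=w(T)-w(T-i)\ge f(T)-f(T-i)\ge0$. For any $S$ we have $w(S)=w(S\cap T)\le f(S\cap T)\le f(S)$. So $w$ is a clause for $T$.

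For the second part, clauses clearly survive the addition of elements. Suppose an XOS function $f'$ is at distance less than $\epsilon$ from the padded function. By averaging, there is a set $V$ of new elements such that $X\mapsto f'(X\cup V)$ is at distance less than $\epsilon$ from $f$. Reset its value at $\emptyset$ to 0, which does not increase the distance.

The resulting function is monotone. For nonempty $T$, take a clause $w$ of $f'$ for $T\cup V$, and spread the weight $w(V)$ evenly over $T$. The new vector satisfies the condition of the first part. So the function is XOS, and $f$ is not $\epsilon$-far. ∎

## B Testing at Constant Distance

### The congestion bound in Lemma 5

The density $\rho$ vanishes on sets containing $b$. Let $X\subseteq[n]$ have size $x$, and let $c(X)$ be the number of lower patterns that $X$ matches. We have $\rho(X)=\sum_Y\Pr[Y\setminus P=X]$. The set $Y=X$ contributes 1, case (a) contributes at most 1, and case (b) contributes at most $c(X)$. Therefore
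$$\rho(X)\le2+c(X)+\sum_{r\in\{k-1,k\}}\mathbf 1[x+r\ge n/3]\,\binom{n-x}{r}\Big/\binom{x+r}{r}.$$

Two distinct terms both have their lower pattern matched by a uniform $X$ with probability at most $8^{-2k}\,\mathbb E\,2^d\le2\cdot8^{-2k}$. Hence $\mathbb E\,c(X)^2\le\alpha+2\alpha^2$, over the system and $X$.

In each nonzero term of the sum we have $x\ge n/4$, so
$$\binom{n-x}{r}\Big/\binom{x+r}{r}\le\Bigl(\frac{n-x}{x}\Bigr)^r\le\max\bigl\{1,\ e^{4k(n-2x)/n}\bigr\}.$$
For uniform $X$, the quantity $n-2x$ is a sum of $n$ independent signs. The square of the right side thus has expectation at most $1+e^{32k^2/n}\le3$. It follows that the expected congestion is bounded by an absolute constant. ∎

### Proof of Lemma 7

Write $\delta=t-s$ and $x=|s-\tau|$, and let $\Gamma=\frac st\sigma(t)-\sigma(s)$. We first show that $\Gamma\ge x\delta/3$.

- If $s\ge\tau$, then $s\ge x$, so $s/t\ge x/(x+\delta)$. Hence $\Gamma\ge x(x+\delta)-x^2=x\delta$.
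- If $t\le\tau$, then $\delta\le x$, and $\Gamma\ge x^2-(x-\delta)^2\ge x\delta$.
- If $s<\tau<t$, put $z=t-\tau$. Then $\delta=x+z$ and $\Gamma=x^2+\frac stz^2$. If $z\le2x$, then $\Gamma\ge x^2\ge x\delta/3$. If $z>2x$, then $x<\tau/2$ because $z\le\tau$. So $s/t\ge1/4$, and $\Gamma\ge x^2+z^2/4\ge x\delta/2$.

Since $|D(T)-D(S)|\le B\delta$, we get
$$\mathrm{rem}(T,S)\ge\frac{3B}{\tau}\cdot\frac{x\delta}{3}-\frac x\tau\,B\delta=0.$$

For the upper bound, all points of $[s,t]$ are within $2y$ of $\tau$, so $\sigma(t)-\sigma(s)\le4y\delta$. Also $t\ge y$. Hence
$$\Gamma=\sigma(t)-\sigma(s)-\frac\delta t\,\sigma(t)\le4y\delta+\frac{\delta y^2}{t}\le5y\delta.$$
Therefore $\mathrm{rem}(T,S)\le(15+2)By\delta/\tau$, as claimed. ∎
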